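\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Liouville type theorems with larger exponents]{Liouville type theorems
beyond the Guo--Hang--Wang range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive harmonic functions with $\partial_\nu u+\lambda u=u^q$ on
compact manifolds with nonnegative sectional curvature and boundary principal
curvatures at least $1$, in the sharp range $\lambda\le 1/(q-1)$. Guo, Hang and
Wang showed that they are constant if $n\le 8$ and $q\le 4n/(5n-9)$. We enlarge
this range of $q$ for every $3\le n\le 8$ and extend the theorem to dimension
$9$. For solutions of small oscillation in dimensions $4\le n\le 17$, and for
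all solutions on manifolds of small inradius in dimensions $9\le n\le 17$, we
show that the exact threshold is $q=8n/(9(n-2))$.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\ge3$, be a smooth compact connected Riemannian manifold with
nonempty boundary $\Sigma$, outer unit normal $\nu$ and second fundamental form
$\Pi(X,Y)=\la\nabla_X\nu,Y\ra$. Motivated by the rigidity theorem of
Bidaut-V\'eron and V\'eron \cite{BVV}, Wang \cite{W} considered positive
solutions $u\in C^\infty(M)$ of
\begin{equation}\label{Eq}
\begin{array}{ccc}
\Delta u=0 & \text{on} & M,\\
\frac{\partial u}{\partial\nu}+\lambda u=u^q & \text{on} & \Sigma.
\end{array}
\end{equation}
He conjectured that they are constant if $Ric\ge0$, $\Pi\ge1$,
$1<q\le\frac n{n-2}$ and $0<\lambda\le\frac1{q-1}$, apart from an explicit
family on the unit ball at the critical exponent. The bound on $\lambda$ is
already sharp on the ball. Using a weight function of Xia and Xiong \cite{XX},
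Guo, Hang and Wang proved the following.

\begin{theorem}[\cite{GHW}]\label{T0}
Suppose $M$ has nonnegative sectional curvature and $\Pi\ge1$. If $n\le8$,
$1<q\le\frac{4n}{5n-9}$ and $0<\lambda\le\frac1{q-1}$, then every positive
solution of \eqref{Eq} is constant.
\end{theorem}

Gu and Li \cite{GL} later proved the conjecture on the ball. Under $Ric\ge0$,
Cai \cite{C} obtained uniqueness for $n\le9$ and a larger interval of $q$, but
only for $\lambda\le\frac1{2(q-1)}$ at best. In general the conjecture is
false. For $Ric\geq0$ this follows from the counterexamples to Escobar's
conjecture in \cite{SWW,GH}, and Jiang and Sun \cite{JS} found convex Euclidean
counterexamples with $q$ close to $\frac n{n-2}$. This leaves the question of
which $n$ and $q$ are allowed in Theorem \ref{T0}. To our knowledge its range
has not been enlarged. Our first result enlarges it with no further hypothesis.

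\begin{theorem}\label{T1}
For each $3\le n\le9$ there is $\eps_n>0$, depending only on $n$, with the
following property. If $M^n$ has nonnegative sectional curvature and $\Pi\ge1$,
and
\[
1<q\le\frac{4n}{5n-9}+\eps_n,\qquad 0<\lambda\le\frac1{q-1},
\]
then every positive solution of \eqref{Eq} is constant.
\end{theorem}

We do not compute $\eps_n$, and the value given by the proof is small. The
exponent to which our method leads is
\[
q_n=\frac{8n}{9(n-2)},
\]
which exceeds $1$ exactly when $n\le17$. We reach it in two situations. Recall
that the inradius of $M$ is $r=\max_M d(\cdot,\Sigma)$.

\begin{theorem}\label{T2}
Let $4\le n\le17$ and $1<q<q_n$. There is $\eps=\eps(n,q)>0$ with the following
property. Suppose $M^n$ has nonnegative sectional curvature and $\Pi\ge1$, and
$u$ is a positive solution of \eqref{Eq} with $0<\lambda\le\frac1{q-1}$. Then
$u$ is constant in each of the following cases:
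\begin{enumerate}
\item[(i)] $r\le\eps$ and $q\le\frac{n-1}{n-2}$ (the latter is automatic for
$n\ge9$);
\item[(ii)] $\max u\le(1+\eps)\min u$.
\end{enumerate}
\end{theorem}

The exponent $q_n$ cannot be increased in (ii), nor in (i) when $n\ge9$.

\begin{proposition}\label{Pex}
Let $4\le n\le17$, $q>q_n$, $\lambda=\frac1{q-1}$ and $\eps>0$. There is a
smooth convex domain in $\mathbb R^n$ with $\Pi\ge1$ and $r\le\eps$ on which
\eqref{Eq} has a nonconstant positive solution with $\max u\le(1+\eps)\min u$.
\end{proposition}

We expect the Liouville theorem to hold for all $q<q_n$ with no smallness
assumption, but we have not been able to prove this.

Our starting point is the weighted integral inequality of \cite{GHW}, with the
weight of \cite{XX}. The new step is to apply it to the harmonic extension of a
convex function of $u|_\Sigma$, instead of to $u$. This gains a positive
interior term. The price is the square of the normal derivative of a function
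vanishing on $\Sigma$, which we control by a Hardy type inequality.

Section \ref{sec2} contains these integral inequalities. In Section \ref{sec3}
we bound solutions independently of the manifold. Theorems \ref{T1} and
\ref{T2} are proved in Sections \ref{sec4} and \ref{sec5}. The last section
proves Proposition \ref{Pex} and states what remains open.

\section{Some integral inequalities}\label{sec2}

From now on $M$ has nonnegative sectional curvature and $\Pi\ge1$. After
multiplying $u$ by a constant, \eqref{Eq} with $0<\lambda\le\frac1{q-1}$
becomes
\begin{equation}\label{Ef}
\Delta u=0,\qquad u_\nu=f(u),\qquad f(s)=\mu\,\frac{s^q-s}{q-1},\qquad
\mu=\lambda(q-1)\in(0,1].
\end{equation}
Note that $f'=qf/s+\mu$ and $f(s)\ge\mu(s-1)$. Since $\int_\Sigma f(u)=0$, we
have $\min u\le1\le\max u$.

Let $\rho=d(\cdot,\Sigma)$ and $w=\rho-\rho^2/2$. By Hessian comparison, $\rho$
is concave, $\rho\le1$, and $D^2w\le-g$ in the support sense. Thus
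$0\le w\le\min\{\rho,\frac12\}$, and $|\nabla w|^2=1-2w$ almost everywhere. By
the Greene--Wu smoothing \cite{GW}, as carried out in \cite{XX}, $w$ is a
uniform limit of smooth functions $w_j$ which equal $w$ near $\Sigma$ and
satisfy $D^2w_j\le-(1-\frac1j)g$. For smooth $\varphi\geq0$, Green's formula
for $w_j$ gives in the limit
\begin{equation}\label{mc}
\int_\Sigma\varphi+\int_M\la\nabla w,\nabla\varphi\ra\ge n\int_M\varphi .
\end{equation}
By density this holds for all Lipschitz $\varphi\ge0$.

Let $u>0$ solve \eqref{Ef}. Let $\Psi$ be a smooth function on $(0,\infty)$
with $\Psi'>0$ and $\alpha:=\Psi''/\Psi'>0$. Let $U$ be the harmonic function
equal to $\Psi(u)$ on $\Sigma$, and put
\[
v=\Psi^{-1}(U),\qquad h=v-u,\qquad \omega(s)=s^{-q}\Psi'(s)^2 .
\]
As functions on $M$, the quantities $\alpha,\alpha',\omega,\Psi'$ are always
evaluated at $v$. By the maximum principle $\min u\le v\le\max u$. Moreover
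\begin{equation}\label{eh}
\Delta h=\Delta v=-\alpha|\nabla v|^2,\qquad h|_\Sigma=0,\qquad h\ge0 .
\end{equation}
Define
\[
E=D^2v+\alpha\,dv\otimes dv-\frac{3q}{2v}\Big(dv\otimes dv-\frac{|\nabla v|^2}ng\Big),
\qquad b=q\Big(\frac{5n-9}{4n}\,q-1\Big).
\]
The range of Theorem \ref{T0} is $b\le0$.

\begin{proposition}\label{P1}
We have
\begin{multline}\label{key}
\int_Mw\,\omega\Big[|E|^2+\Big(\frac{q\alpha}v-\frac b{v^2}\Big)|\nabla v|^4\Big]\\
\le\int_\Sigma\omega h_\nu^2+\int_M\omega h
\Big[\mu\Big(\frac qv-3\alpha\Big)-2(\alpha^2+\alpha')f(v)\Big]|\nabla v|^2 .
\end{multline}
\end{proposition}

\begin{proof}
Define $\phi=\phi(U)$ by $\phi(\Psi(s))=s^{-q}$, and set
\[
Q=\phi|D^2U|^2+3\phi'D^2U(\nabla U,\nabla U)+\phi''|\nabla U|^4 .
\]
By the Bochner formula,
\begin{multline*}
\operatorname{div}\Big[\phi\la\nabla U,\nabla w_j\ra\nabla U
-w_j\big(\phi\nabla_{\nabla U}\nabla U+\phi'|\nabla U|^2\nabla U\big)\Big]\\
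=\phi D^2w_j(\nabla U,\nabla U)-w_j\big(Q+\phi\,Ric(\nabla U,\nabla U)\big).
\end{multline*}
Integrating and letting $j\to\infty$ gives
\begin{equation}\label{ghw}
\int_\Sigma\omega v_\nu^2\ge\int_M\omega|\nabla v|^2+\int_MwQ .
\end{equation}
Write $D^2U=\Psi'Z$, where $Z=D^2v+\alpha\,dv\otimes dv$ is trace free. Then
\begin{align*}
Q&=\omega\Big[|Z|^2-\frac{3q}vZ(\nabla v,\nabla v)
+\Big(\frac{q(q+1)}{v^2}+\frac{q\alpha}v\Big)|\nabla v|^4\Big]\\
&=\omega\Big[|E|^2+\Big(\frac{q\alpha}v-\frac b{v^2}\Big)|\nabla v|^4\Big].
\end{align*}

On $\Sigma$ we have $v_\nu=f(v)+h_\nu$, so
$v_\nu^2=f(v)(v_\nu+h_\nu)+h_\nu^2$. Put $\Theta=\omega f$. Green's formulas
and \eqref{eh} give
\[
\int_\Sigma\Theta(v)(v_\nu+h_\nu)=\int_M(\Theta'-2\alpha\Theta)|\nabla v|^2
-\int_Mh(\Theta''-\alpha\Theta')|\nabla v|^2 .
\]
From $\omega'=(2\alpha-q/s)\omega$ and $f'=qf/s+\mu$ we find
\[
\Theta'-2\alpha\Theta=\mu\omega,\qquad
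\Theta''-\alpha\Theta'=\omega\Big[2(\alpha^2+\alpha')f+\mu\Big(3\alpha-\frac qs\Big)\Big].
\]
Insert this in \eqref{ghw} and use $\mu\le1$.
\end{proof}

The next proposition controls the right hand side of \eqref{key}. The constant
$2$ in \eqref{H2} is responsible for the value of $q_n$.

\begin{proposition}\label{P2}
Let $k,F\in C^\infty(M)$ be nonnegative, with $k|_\Sigma=0$ and
$\Delta k+F\ge0$. Then
\begin{equation}\label{H1}
\int_MkF\le\min\Big\{\frac2n,4r\Big\}\int_MwF^2 .
\end{equation}
Suppose in addition that $\Delta k+F\ge A|\nabla k|^2$ and $|\nabla F|^2\le FG$
for a constant $A>0$ and a continuous function $G\ge0$. Let $\iota=0$ if $n=3$
and $\iota=1$ if $n\ge4$. Then
\begin{equation}\label{H2}
\int_\Sigma k_\nu^2+\iota\int_MkF\le2\int_MwF^2+\int_MwG\Big(\frac1A+\frac{w^2F}2\Big).
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{H1} we may assume $-\Delta k=F$, by the maximum principle. Apply
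\eqref{mc} to $\varphi=k^2/w$, for which
\[
\la\nabla w,\nabla\varphi\ra\le2|\nabla k|^2-\frac{k^2(1-2w)}{2w^2}.
\]
We obtain the Hardy inequality
\[
\int_MkF=\int_M|\nabla k|^2\ge\int_M\frac{1+2(n-1)w}{4w^2}\,k^2
\ge\max\Big\{\frac n2,\frac1{4r}\Big\}\int_M\frac{k^2}w .
\]
Now \eqref{H1} follows from $(\int kF)^2\le\int k^2/w\cdot\int wF^2$.

For \eqref{H2}, put $c=2+\iota$ and
\[
T=\frac kw+\frac{wF}2,\qquad\kappa=\frac kw-\frac{wF}2,\qquad
\theta=\nabla k-\kappa\nabla w .
\]
The functions $T,\kappa$ are Lipschitz and equal $-k_\nu$ on $\Sigma$, and
\[
\nabla T=\frac\theta w+\frac w2\nabla F,\qquad
\nabla\kappa=\frac\theta w-F\nabla w-\frac w2\nabla F .
\]
By the divergence theorem and \eqref{mc} with $\varphi=\kappa^2$, we have
$-\int_\Sigma k_\nu^2\ge\int_MY$, where
\begin{align*}
Y&=\operatorname{div}\big((2T-ck)\nabla k\big)-\la\nabla w,\nabla\kappa^2\ra+n\kappa^2\\
&=\frac{2|\theta|^2}w-c|\nabla k|^2+n\kappa^2-4w\kappa F+ckF-2wF^2\\
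&\qquad+(2T-ck)(\Delta k+F)+w\la\nabla F,2\nabla k-\theta\ra .
\end{align*}
Since $|\nabla w|^2=1-2w$, the Cauchy--Schwarz inequality gives
$|\nabla k|^2\le\frac{|\theta|^2}{2w}+\kappa^2$. We also have $c\le3$,
$n-c\ge1$, $2T-ck\ge wF$, and
\[
\kappa^2-4w\kappa F+2kF=(\kappa-wF)^2\ge0 .
\]
Therefore
\begin{align*}
Y&\ge\iota kF-2wF^2+\frac{|\theta|^2}{2w}+AwF|\nabla k|^2
-w\sqrt{FG}\,\big(2|\nabla k|+|\theta|\big)\\
&\ge\iota kF-2wF^2-\frac{wG}A-\frac{w^3FG}2 .\qedhere
\end{align*}
\end{proof}

\section{Uniform estimates}\label{sec3}

In this section $c,C$ are positive constants depending only on $n$. Our
manifolds may collapse, so we use the heat kernel in place of a blow-up
argument.

Since $\Sigma$ is strictly convex, any two points of $M$ are joined by a
minimizing geodesic, and Bishop--Gromov comparison holds. Let $d_0$ be the
diameter. Along a geodesic of length $d_0$ we have $w''\le-1$, so
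$d_0^2\le8r$.

Let $H_t(x,y)$ be the Neumann heat kernel and $P_t$ its semigroup. We use the
following results of Li and Yau \cite{LY}, valid for $Ric\ge0$ and convex
boundary. For $\varphi\ge0$,
\begin{equation}\label{LY}
P_t\varphi(x)\le2^{n/2}e^{d(x,y)^2/4t}P_{2t}\varphi(y),\qquad
H_t(x,y)\ge\frac{c\,e^{-d(x,y)^2/3t}}{|B_{\sqrt t}(x)|},
\end{equation}
and the first nonzero Neumann eigenvalue is at least $c/d_0^2$. The maximum
principle for $2t|\nabla P_t\varphi|^2+(P_t\varphi)^2$ gives the standard bound
$|\nabla P_t\varphi|\le\|\varphi\|_\infty/\sqrt{2t}$. Finally, for
$\varphi\in C^\infty(M)$,
\begin{equation}\label{Duh}
\varphi(x)=P_t\varphi(x)+\int_0^t\!\!\int_\Sigma H_s(x,\cdot)\varphi_\nu\,ds
-\int_0^tP_s\Delta\varphi(x)\,ds .
\end{equation}
We write $\ell_t(x)=\int_0^t\int_\Sigma H_s(x,\cdot)\,ds$.

\begin{proposition}\label{P3}
We have $r|\Sigma|\le n|M|$. For every interior point $z$,
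\begin{equation}\label{lt}
\ell_t(x)\le\frac{\frac12d(x,z)^2+nt}{\rho(z)} ,
\end{equation}
and $\ell_t\le C\sqrt t/d_0$ for $t\le d_0^2$. If $\varphi$ is harmonic with
$|\varphi|\le1$ and $|\varphi_\nu|\le1$, then for all $t>0$
\begin{gather}
|\varphi(x)-\varphi(y)|\le\frac{d(x,y)}{\sqrt{2t}}+\ell_t(x)+\ell_t(y),\label{mod}\\
|\varphi(x)-\varphi(y)|\le C\big(d(x,y)/d_0\big)^{1/2}.\label{hol}
\end{gather}
\end{proposition}

\begin{proof}
Let $B=\frac12d(\cdot,z)^2$ and let $\varphi\ge0$ be smooth. In polar
coordinates $(s,\xi)$ at $z$, the volume density satisfies $(sJ)'\le nJ$ up to
the last time $R(\xi)$ at which the geodesic is minimizing and lies in $M$.
Hence
\[
\int_M\big(\la\nabla B,\nabla\varphi\ra+n\varphi\big)
\ge\int(s\varphi J)\big|_{s=R(\xi)}\,d\xi\ge\rho(z)\int_\Sigma\varphi .
\]
The last step is the area formula. Indeed, each point of $\Sigma$ is the
endpoint of such a geodesic $\gamma$, and there
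$\la\gamma',\nu\ra\ge\rho(z)/R(\xi)$ by concavity of $\rho$.

Taking $\varphi=1$ gives $r|\Sigma|\le n|M|$. Taking $\varphi=H_s(x,\cdot)$
gives
\[
\rho(z)\int_\Sigma H_s(x,\cdot)\le n-\partial_sP_sB(x),
\]
which integrates to \eqref{lt}. If $t=s^2d_0^2$ with $s\le1$, choose $z$ a
fraction $s$ of the way from $x$ to a maximum point of $\rho$. Then
$d(x,z)\le sd_0$ and $\rho(z)\ge sd_0^2/8$, so $\ell_t(x)\le Cs$. Inequality
\eqref{mod} follows from \eqref{Duh} and the gradient bound. Taking
$t=d_0\,d(x,y)$ gives \eqref{hol}.
\end{proof}

The upper bound below is a quantitative form of the classical nonexistence
argument for supersolutions at the Serrin exponent $p=\frac{n-1}{n-2}$. We need
to go slightly past $p$, because $\frac{4n}{5n-9}\le p$ with equality for
$n=3$.

\begin{proposition}\label{P4}
There are $\eta\in(0,1)$ and $L>1$, depending only on $n$, such that every
positive solution of \eqref{Ef} with $1<q\le p+\eta$ satisfies
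$L^{-1}\le u\le L$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $K=\max u=u(x_0)$ with $x_0\in\Sigma$. Fix $S>1$, to be
chosen in terms of $n$. We derive a contradiction when $K$ is large and $\eta$
is small in terms of $n$ and $S$. The constants $c,C$ do not depend on $S$.

Put $\tilde u=u/K$, $\gamma=f(K)/K$ and $\psi=f(u)/f(K)$, so that
$\tilde u_\nu=\gamma\psi$. We have $-\frac1{K-1}\le\psi\le1$, and
\begin{equation}\label{psi}
\psi=\tilde u^q\,\frac{1-u^{1-q}}{1-K^{1-q}}\ge\frac12\tilde u^q
\quad\text{where }\tilde u\ge K^{-1/2}.
\end{equation}
For the closed balls $B_R$ about $x_0$, $0<R<\infty$, set
\[
V(R)=|B_R|,\quad\varrho(R)=\max_{B_R}\rho,\quad m(R)=\min_{B_{2R}}\tilde u,\quad
I(R)=\gamma\int_{\Sigma\cap B_{2R}}\psi_+ .
\]
Points of $B_R$ have their nearest boundary points in $B_{2R}$, and the normal
exponential map has Jacobian at most $1$. Hence
\begin{equation}\label{area}
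|\Sigma\cap B_{2R}|\ge V(R)/\varrho(R).
\end{equation}
The function $\varrho$ is nondecreasing, and $\varrho(R)/R$ is nonincreasing by
concavity of $\rho$. Thus $\Lambda(R)=\gamma R^2/\varrho(R)$ increases
continuously from $0$ to $\infty$. Choose $R_0$ with
$\Lambda(R_0)=\frac1{4n+9}$ and put $I_0=V(R_0)/R_0^2$. In what follows
$R=sR_0$ with $1\le s\le S$, so that
\[
s\Lambda(R_0)\le\Lambda(R)\le s^2\Lambda(R_0),\qquad V(R)/R^2\le s^{n-2}I_0 .
\]
By \eqref{lt}, $\gamma\ell_{2R^2}\le s^2/2$ on $B_{2R}$. Use \eqref{Duh} with
$t=2R^2$, and bound the kernel from below by \eqref{LY} for times in
$[R^2,2R^2]$. This gives
\begin{equation}\label{low}
\tilde u\ge P_{2R^2}\tilde u+c\,\frac{R^2I(R)}{V(R)}-\frac{S^2}{K-1}
\quad\text{on }B_{2R}.
\end{equation}
Also by \eqref{Duh}, $P_{R_0^2}\tilde u(x_0)\ge\frac12$. So \eqref{LY} and
\eqref{low} give $m(R_0)\ge c$, and then \eqref{psi} and \eqref{area} give
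$I(R)\ge I(R_0)\ge cI_0$. For large $K$ the last term in \eqref{low} can
therefore be absorbed, and
\begin{equation}\label{m}
m(R)\ge c\,\frac{R^2I(R)}{V(R)}\ge cs^{2-n}.
\end{equation}
For large $K$ and small $\eta$, \eqref{psi} now yields $\psi\ge\tilde u^p/4$ on
$B_{2SR_0}$. Put $J(R)=\gamma\,m(R)^p|\Sigma\cap B_{2R}|$. By \eqref{area} and
\eqref{m},
\[
4I(R)\ge J(R)\ge\Lambda(R)\,m(R)^{\frac1{n-2}}\,\frac{m(R)V(R)}{R^2}
\ge c\,s\,m(R)^{\frac1{n-2}}I(R).
\]
Together with \eqref{m}, this gives
\[
m(R)\le Cs^{2-n},\qquad J(R)\ge cI_0,\qquad I(R)\le CI_0 .
\]
In particular there is $A=A(n)>1$ such that the radii $R_i=A^iR_0\le SR_0$
satisfy $m(R_{i+1})\le m(R_i)/2$. Take $S=A^N$. Then
$\tilde u^p\ge\frac12\sum_{i=0}^Nm(R_i)^p1_{B_{2R_i}}$, so
\[
CI_0\ge I(R_N)\ge\frac18\sum_{i=0}^NJ(R_i)\ge cNI_0 .
\]
This is false for $N=N(n)$ large. Hence $u\le L$ for some $L=L(n)$.

\emph{Lower bound.} Now $|u_\nu|\le C$ and $\max u\ge1$. By \eqref{hol} and
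volume comparison, $u\ge\frac12$ on a set of volume at least $c|M|$. Let
$\varphi=\log(L/u)\ge0$, with maximum $a$ and mean value $\bar\varphi$ over
$M$. Then
\[
\Delta\varphi=|\nabla\varphi|^2,\qquad
\varphi_\nu=\mu\,\frac{1-u^{q-1}}{q-1}\le\varphi\le a .
\]
Choose $t=cd_0^2$ so that $\ell_t\le\frac12$. By \eqref{Duh} and \eqref{LY},
$a\le C\bar\varphi+a/2$. On the other hand,
\[
\int_M(\varphi-\bar\varphi)^2\le Cd_0^2\int_M|\nabla\varphi|^2
\le Cd_0^2\,a|\Sigma|\le Ca|M| .
\]
As $\varphi\le C$ on a set of volume $c|M|$, we get $\bar\varphi\le C+C\sqrt a$.
Thus $a\le C$, and it remains to enlarge $L$.
\end{proof}

\section{The proof of Theorem \ref{T1}}\label{sec4}

In this section and the next we write
\[
\mathcal J=\int_Mw\big(|E|^2+|\nabla v|^4\big).
\]
If $\mathcal J=0$, then $v$ is constant, and so is $u$. We will use the
Cheng--Yau estimate \cite{CY} in the form
\begin{equation}\label{CY}
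\rho(x)|\nabla U|(x)\le C(n)\operatorname*{osc}_{B_{\rho(x)}(x)}U .
\end{equation}

Take $\eps_n\le\eta$, so that $L^{-1}\le u,v\le L$ by Proposition \ref{P4}.
Then $|f(v)|\le C$ and $b\le C\eps_n$, where constants again depend only on
$n$. For small $\tau>0$ define $\Psi$ by
\[
\alpha(s)=\tau s^{-q-1},\qquad\Psi(1)=\Psi'(1)=1 .
\]
On $[L^{-1},L]$ we have $\Psi'=1+O(\tau)$ and $\Psi(s)=s+O(\tau)$. The maximum
principle gives $U=u+O(\tau)$, hence $0\le h\le C\tau$.

Put $F_0=-\Delta h=\alpha|\nabla v|^2$. The choice of $\alpha$ makes the same
function $F_0$ appear on both sides of \eqref{key}, which gives
\begin{multline*}
\int_Mw\omega|E|^2+(1-C\tau)\frac q\tau\int_MwF_0^2\\
\le C\int_\Sigma h_\nu^2+(1+C\tau)\frac q\tau\int_MhF_0+C\eps_n\mathcal J .
\end{multline*}
By \eqref{H1}, $\int hF_0\le\frac23\int wF_0^2$. Hence for small $\tau$
\begin{equation}\label{lin}
c\tau\mathcal J\le C\int_\Sigma h_\nu^2+C\eps_n\mathcal J .
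\end{equation}

To estimate the boundary term, let $k=h+h^2/\tau$. We have
$1\le1+2h/\tau\le C_1$ with $C_1=C_1(n)$. With $F=C_1F_0$ it follows that
\[
\Delta k+F\ge\frac2\tau|\nabla h|^2\ge\frac2{C_1^2\tau}|\nabla k|^2 .
\]
Since $|D^2v|\le|E|+C|\nabla v|^2$, we have $|\nabla F|^2\le FG$ with
$G=C\tau(|E|^2+|\nabla v|^4)$. By \eqref{CY}, $w^2F\le C\tau$. Thus \eqref{H2}
gives
\[
\int_\Sigma h_\nu^2=\int_\Sigma k_\nu^2\le C\tau^2\mathcal J .
\]
So \eqref{lin} becomes $c\tau\mathcal J\le C(\tau^2+\eps_n)\mathcal J$. Choose
first $\tau$ and then $\eps_n$ small in terms of $n$. Then $\mathcal J=0$,
which proves Theorem \ref{T1}. \qed

\section{The proof of Theorem \ref{T2}}\label{sec5}

We now take $\Psi'(s)=s^{q/4}$, so that $\alpha=\frac q{4v}$ and
$\omega=v^{-q/2}$. Both cases of Theorem \ref{T2} follow from one criterion.

\begin{proposition}\label{P5}
Let $4\le n\le17$, $1<q<q_n$ and $L>1$. There is $\sigma=\sigma(n,q,L)>0$ such
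that a solution of \eqref{Ef} with $L^{-1}\le u\le L$ is constant whenever
\begin{equation}\label{small}
h\le\sigma,\qquad\rho|\nabla v|\le\sigma,\qquad r|f(v)|\le\sigma
\qquad\text{on }M .
\end{equation}
\end{proposition}

\begin{proof}
Constants now depend on $n,q,L$. Put $k_0=\sqrt\omega\,h$ and
$F_0=\sqrt\omega\,\alpha|\nabla v|^2$. Since $q/v-3\alpha=\alpha$, inequality
\eqref{key} gives
\begin{multline}\label{k2}
\int_Mw\omega\Big[|E|^2+\Big(\frac{q^2}4-b\Big)\frac{|\nabla v|^4}{v^2}\Big]\\
\le\int_\Sigma(\partial_\nu k_0)^2+\big(1+C\max|f(v)|\big)\int_Mk_0F_0 .
\end{multline}
By \eqref{eh} and $h\le\sigma$,
\[
\Delta k_0\ge-F_0-C|\nabla v||\nabla k_0|-C\sigma|\nabla v|^2 .
\]
Let $A=\sigma^{-1/2}$ and $k=k_0+Ak_0^2$. Then $0\le Ak_0\le C\sqrt\sigma$. For
small $\sigma$, Young's inequality gives
\begin{align*}
\Delta k&=(1+2Ak_0)\Delta k_0+2A|\nabla k_0|^2\\
&\ge-(1+C\sqrt\sigma)F_0+\tfrac32A|\nabla k_0|^2\ge-F+A|\nabla k|^2 ,
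\end{align*}
where $F=(1+C\sqrt\sigma)F_0$. Moreover $|\nabla F|^2\le FG$ with
$G=C(|E|^2+|\nabla v|^4)$, and $w^2F\le C\sigma^2$. Since $k_0F_0\le kF$ and
$\partial_\nu k_0=k_\nu$, Proposition \ref{P2} yields
\begin{gather*}
\int_\Sigma(\partial_\nu k_0)^2+\int_Mk_0F_0\le2\int_MwF_0^2+C\sqrt\sigma\,\mathcal J,\\
\max|f(v)|\int_Mk_0F_0\le Cr\max|f(v)|\,\mathcal J\le C\sigma\mathcal J .
\end{gather*}
Finally,
\[
2F_0^2=\frac{q^2}8\,\omega\,\frac{|\nabla v|^4}{v^2},\qquad
\frac{q^2}4-b-\frac{q^2}8=q\Big(1-\frac q{q_n}\Big)>0 .
\]
So \eqref{k2} implies $c\mathcal J\le C\sqrt\sigma\,\mathcal J$, and
$\mathcal J=0$ if $\sigma$ is small.
\end{proof}

In case (ii) of Theorem \ref{T2} we have $|u-1|\le\eps$ and $|v-1|\le\eps$.
Since $r\le1$, this and \eqref{CY} give \eqref{small} for small $\eps$.

In case (i), Proposition \ref{P4} gives $L^{-1}\le u\le L$ with $L=L(n)$. Hence
$r|f(v)|\le Cr$. Fix an interior point $x$ and a number $K\ge1$, and put
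\[
R=K\rho(x),\qquad\tau=K^{-1}+K^4r .
\]
Apply \eqref{mod} with $t=K^4\rho(x)^2$, and \eqref{lt} with $z=x$. We obtain
\begin{equation}\label{osc}
|u-u(x)|\le C\tau\quad\text{on }B_R(x).
\end{equation}
On this ball $\rho\le2R$. Since $\Delta d(\cdot,x)^2\le2n$ and $\Delta\rho\le0$
in the sense of distributions, the function
\[
\zeta=R^{-2}\big(d(\cdot,x)^2+n(4R\rho-\rho^2)\big)
\]
is nonnegative and superharmonic on $B_R(x)\setminus\Sigma$. It satisfies
$\zeta(x)\le4n/K$, and $\zeta\ge1$ where $d(\cdot,x)=R$. The harmonic function
$U-\Psi(u(x))$ is at most $C$ everywhere, and at most $C\tau$ on
$\Sigma\cap B_R(x)$ by \eqref{osc}. It is therefore at most $C\tau+C\zeta$ on
$B_R(x)$. Evaluating at $x$ gives $h(x)\le C\tau$.

As $x$ was arbitrary, $h\le C\tau$ on $M$. By \eqref{osc}, the oscillation of
$v=u+h$ on $B_{\rho(x)}(x)$ is then at most $C\tau$, and \eqref{CY} gives
$\rho|\nabla v|\le C\tau$. Choosing $K=r^{-1/5}$ makes $\tau=2r^{1/5}$. So
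\eqref{small} holds when $r$ is small, and Theorem \ref{T2} is proved. \qed

\section{Further discussions}\label{sec6}

The exponent $q_n$ also appears in a one dimensional limit of \eqref{Eq}. As in
\cite{JS}, we find a nondegenerate solution of a limiting problem and then
perturb it. Here the domains collapse to a segment.

\begin{proof}[Proof of Proposition \ref{Pex}]
Take $\mu=1$ in \eqref{Ef} and write $m=n-2$.

\emph{The limiting equation.} For $x\in[-1,1]$ and small $\delta$ put
\[
a=\frac{1-x^2}2,\qquad\beta=(1+\delta x)^m,\qquad
\mathcal L_\delta\varphi=\beta^{-1}(a\beta\varphi')' .
\]
If $\int\psi\beta=0$, then $\mathcal L_\delta\varphi=\psi$ is solved by
$\varphi'=(a\beta)^{-1}\int_{-1}^x\psi\beta$, and $\varphi\in C^{j+1}[-1,1]$ if
$\psi\in C^j[-1,1]$. Thus $\mathcal L_\delta$ is Fredholm of index zero from
$\{\varphi\in C^1:a\varphi'\in C^1\}$ to $C[-1,1]$. By duality, continuous weak
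solutions, tested against $C^\infty[-1,1]$, lie in this space. The kernel of
the Legendre operator $\mathcal L_0+1$ is spanned by $x$.

We apply Lyapunov--Schmidt reduction to $\mathcal L_\delta\varphi+f(\varphi)=0$,
with $\varphi=1+\delta tx+\delta^2\varphi_2+O(\delta^3)$. At order $\delta^2$
we get $(\mathcal L_0+1)\varphi_2+mta+\frac q2t^2x^2=0$, so
\[
\varphi_2=-\frac{2mt+qt^2}6+\frac{qt^2-mt}6\cdot\frac{3x^2-1}2 .
\]
The reduced equation, divided by $\delta^3$, is smooth in $(t,\delta)$. At
$\delta=0$ it reads
\begin{align*}
0&=\frac12\int_{-1}^1x\Big(ma\varphi_2'-mtxa+qtx\varphi_2+\frac{q(q-2)}6t^3x^3\Big)dx\\
&=-\frac t{30}\big(2qt^2+3mqt+m(m+2)\big).
\end{align*}
There are two simple nonzero real roots exactly when $9mq>8(m+2)$, that is,
when $q>q_n$. For small $\delta>0$ we thus obtain a smooth nonconstant solution
$\varphi_0$, as close to $1$ as we wish, for which
$\mathcal L_\delta+f'(\varphi_0)$ is invertible. Fix such a $\delta$.

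\emph{The domains.} For $X=(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^m$
and $\tau\to0^+$, let $\Phi_\tau$ be a mollification at scale $\tau^3$ of
\[
\frac{\tau^2}2(1-|X|^2)+\min\big\{-|y|,\ \tau(1+\delta x)-|z|\big\},
\]
and let $\Omega_\tau=\{\Phi_\tau\ge0\}$. On $\Omega_\tau$ we have
$D^2\Phi_\tau\le-\tau^2$ and $|\nabla\Phi_\tau|\le1+o(1)$. So $\Omega_\tau$ is
smooth and convex, with principal curvatures at least some
$\kappa_\tau=\tau^2(1+o(1))$. The domain $\kappa_\tau\Omega_\tau$ has $\Pi\ge1$
and inradius tending to $0$. On it, \eqref{Ef} amounts to $N_\tau u=f(u)$ for a
harmonic function $u$ on $\Omega_\tau$, where
$N_\tau=\kappa_\tau^{-1}\partial_\nu$.

The projections of $\Omega_\tau$ along the $x$-axis and the $z_i$-axes have
areas $O(\tau^{m+2})$ and $O(\tau^{m+1})$, respectively. Hence
$\int_{\partial\Omega_\tau}|\nu_x|=O(\tau^{m+2})$. For continuous $\chi(x)$,
and with $c_m=2|\mathbb B^m|$, we also get
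\[
\frac1{c_m\tau^{m+2}}\int_{\Omega_\tau}\chi\to\int_{-1}^1\chi a\beta,\qquad
\frac1{c_m\tau^m}\int_{\partial\Omega_\tau}\chi\to\int_{-1}^1\chi\beta .
\]
Suppose $\varphi_\tau$ is harmonic, with $\varphi_\tau$ and
$N_\tau\varphi_\tau$ uniformly bounded. By \eqref{hol}, a subsequence converges
uniformly to a continuous function $\varphi(x)$. If also
$N_\tau\varphi_\tau\to\psi(x)$ uniformly, then
$-\mathcal L_\delta\varphi=\psi$. To see this, divide Green's formula
\[
\int_{\partial\Omega_\tau}\chi\,\partial_\nu\varphi_\tau
=\int_{\partial\Omega_\tau}\varphi_\tau\chi'\nu_x-\int_{\Omega_\tau}\varphi_\tau\chi''
\]
by $c_m\tau^{m+2}$. The right side is then bounded by
$C_\chi\|\varphi_\tau\|_\infty$. Its limit can therefore be computed on smooth
functions of $x$, and it equals $-\int\varphi(a\beta\chi')'$.

\emph{Perturbation.} This compactness has two consequences. First, the harmonic
functions with $N_\tau\varphi_\tau+\varphi_\tau=f(\varphi_0)+\varphi_0$ are
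bounded by the maximum principle, and so converge uniformly to $\varphi_0$.
Thus $N_\tau\varphi_\tau-f(\varphi_\tau)\to0$ uniformly. Second, for small
$\tau$ and all harmonic $\varphi$,
\[
\|\varphi\|_\infty\le C\|N_\tau\varphi-f'(\varphi_0)\varphi\|_{L^\infty(\partial\Omega_\tau)},
\]
since otherwise $\mathcal L_\delta+f'(\varphi_0)$ would have a kernel. By the
Fredholm alternative, $N_\tau-f'(\varphi_0)$ has a uniformly bounded inverse on
$C(\partial\Omega_\tau)$. The contraction mapping principle now gives harmonic
functions $u_\tau$ with $N_\tau u_\tau=f(u_\tau)$ and
$\|u_\tau-\varphi_0\|_\infty\to0$. They are smooth by elliptic regularity. For
small $\tau$ they are positive, nonconstant and close to $1$.
\end{proof}

Theorem \ref{T2} and Proposition \ref{Pex} suggest the following sharp form of
Theorem \ref{T0}.

\begin{conjecture}
Let $M^n$, $3\le n\le17$, have nonnegative sectional curvature and $\Pi\ge1$.
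If $1<q<\frac{8n}{9(n-2)}$ and $0<\lambda\le\frac1{q-1}$, then every positive
solution of \eqref{Eq} is constant.
\end{conjecture}

For $9\le n\le17$ and fixed $q$, our results show that a counterexample,
normalized as in \eqref{Ef}, would satisfy $L^{-1}\le u\le L$, and that both its
oscillation and the inradius of $M$ would be bounded away from zero. In that
regime $h$ need not be small, and we do not know how to absorb the error terms
in the proof of Proposition \ref{P5}. We also leave open the endpoint $q=q_n$.

\end{document}
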